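\documentclass[12pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,cite}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\be}{\mathrm{e}}
\newcommand{\bi}{\mathrm{i}}
\newcommand{\bd}{\mathrm{d}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lin}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}

\begin{document}

{\raggedright\Large\bf
Extreme localization in the $T_3$ quantum graph: a proof by two projections\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} A short proof is given of Pankrashkin's theorem on extreme localization for the magnetic Rashba Hamiltonian on the $T_3$ lattice. We split the Hamiltonian into infinitely many copies of three Sturm--Liouville operators on a segment, one for each series of eigenvalues.

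\section{Introduction}

This note concerns a periodic quantum graph whose spectrum, at half a flux quantum per face, consists only of infinitely degenerate eigenvalues.

The effect, called extreme localization, was found by Vidal, Mosseri and Dou\c{c}ot in the tight-binding model on the $T_3$ (dice) lattice~\cite{vmd}. It was then examined in superconducting networks~\cite{ab}, in networks with Rashba interaction~\cite{ber}, and for quantum walks~\cite{pfm}. For the quantum graph it was proved by Pankrashkin~\cite[Theorem~9]{p06}, who allowed an arbitrary $L^2$ edge potential, two arbitrary coupling constants at the nodes, and a Rashba constant in $\pi\ZZ$.

The proof in~\cite{p06} goes through a discrete operator on the nodes. One constructs a boundary triple, computes its Weyl function, and applies Krein's resolvent formula. The resulting energy-dependent block operator is treated by a supersymmetric spectral theorem. Two of the three series of eigenvalues then need separate constructions of bounded solutions, followed by arguments of Schnol type. The passage to a discrete operator was later refined~\cite{bgp,post,p12}, but these versions also use boundary triples and leave out the Dirichlet eigenvalues of an edge. We know of no other proof of the full theorem.

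Our aim is to prove the same theorem without any of these tools. We regard a function on the lattice as one function on $[0,1]$ with values in the $\ell^2$ space of the edges. The conditions at the nodes of degree six are then given by an orthogonal projection $P$ at the point $0$, and those at the nodes of degree three by an orthogonal projection $Q$ at the point $1$. At the critical flux one has
\[
PQP=\tfrac13\,P.
\]
This identity splits the edge space into planes and lines invariant under both projections. The splitting does not depend on the energy, so no energy is exceptional. What remains is a $2\times2$ determinant and a count of dimensions.

The ingredients have the following origins. The gauge transformation is taken from~\cite{p06}. The cancellation of the two paths around a rhombus is the mechanism of~\cite{vmd}, and it appears in~\cite{p06} as the identity $A^*A=6$. Vector-valued descriptions of equilateral graphs are well known, see e.g.~\cite{bm}. Invariant subspaces induced by subspaces of the edge space were studied for finite networks in~\cite{cmn}, which is the work closest to ours in method; for decompositions of symmetric infinite graphs see~\cite{bl}. The splitting of two projections into planes goes back to Jordan~\cite{jor}, see also~\cite{hal}, and Szegedy~\cite{sz} applied it to the edge space of a bipartite graph in the theory of quantum walks. The dimension count is the usual argument for zero modes on bipartite lattices, cf.~\cite{suth}. Our contribution is the observation that these ideas together diagonalize the Hamiltonian of~\cite{p06}. No result of these papers is assumed: we use only textbook facts on quadratic forms and on Sobolev spaces over a segment.

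In section~\ref{sec-seg} we study the operator on a segment given by two projections. In section~\ref{sec-t3} we apply this to the $T_3$ lattice and obtain the localization theorem (theorem~\ref{thm-main}). The eigenvalues of the magneto-spin localization of~\cite{p06} follow as a by-product.

\section{Operators on a segment given by two projections}\label{sec-seg}

\subsection{Definition and self-adjointness}

Throughout, $U\in L^2[0,1]$ is real-valued and $\lambda,\mu\in\RR$. For a scalar or vector-valued function $g$ on $[0,1]$ put
\[
B_0g:=g'(0)-\frac{\lambda}{6}\,g(0),\qquad B_1g:=g'(1)+\frac{\mu}{3}\,g(1).
\]
Let $P$ and $Q$ be orthogonal projections in a separable Hilbert space $\KK$. Denote by $\Lambda(P,Q)$ the operator $g\mapsto-g''+Ug$ in $L^2([0,1],\KK)$, defined on the functions $g\in H^2([0,1],\KK)$ with
\begin{equation}\label{eq-bc}
g(0)\in\ran P,\quad PB_0g=0,\qquad g(1)\in\ran Q,\quad QB_1g=0.
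\end{equation}
The next lemma is standard, cf.~\cite{ku}; we include the argument.

\begin{lemma}\label{lem-sa}
The operator $\Lambda(P,Q)$ is self-adjoint. If $\dim\KK<\infty$, it has compact resolvent.
\end{lemma}

\begin{proof}
On the functions $g\in H^1([0,1],\KK)$ with $g(0)\in\ran P$ and $g(1)\in\ran Q$ consider the form
\[
h[g]=\int_0^1\big(|g'|^2+U|g|^2\big)\,\bd t+\frac\lambda6\,|g(0)|^2+\frac\mu3\,|g(1)|^2 .
\]
It is densely defined. It is closed and bounded below, because $\|g\|_\infty^2\le\varepsilon\|g'\|^2+(1+\varepsilon^{-1})\|g\|^2$ for all $\varepsilon>0$. Every such form is the form of a self-adjoint operator~\cite[Theorems VI.2.1 and VI.2.6]{kato}. If $g$ is in the domain of this operator, then $-g''+Ug\in L^2$ in the sense of distributions, so $g\in H^2$, as $g$ is bounded. For $\varphi$ and $g$ in the form domain with $g\in H^2$, integration by parts gives
\[
h[\varphi,g]=\langle\varphi,-g''+Ug\rangle-\langle\varphi(0),B_0g\rangle+\langle\varphi(1),B_1g\rangle.
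\]
Since $\varphi(0)\in\ran P$ and $\varphi(1)\in\ran Q$ are arbitrary, the operator is $\Lambda(P,Q)$. If $\dim\KK<\infty$, the form domain is compactly embedded in $L^2$.
\end{proof}

\subsection{Spectral analysis}

Let $s=s(\cdot\,;z)$ and $c=c(\cdot\,;z)$ be the solutions of $-y''+Uy=zy$ with $s(0)=c'(0)=0$ and $s'(0)=c(0)=1$. Put $u:=c+\frac\lambda6\,s$, so that $B_0u=0$. The Wronskian of $u$ and $s$ equals $1$, hence
\begin{equation}\label{eq-wr}
u(1)\,B_1s-s(1)\,B_1u=1.
\end{equation}

\begin{prop}\label{prop-spec}
Assume that $PQP=\frac13P$ and that the spaces
\[
\ran P,\qquad Z_1:=\ker P\cap\ran Q,\qquad Z_0:=\ker P\cap\ker Q
\]
are infinite-dimensional. Then $\spec\Lambda(P,Q)$ is the set of real $z$ for which
\[
u(1)\,B_1s=\tfrac13\qquad\text{or}\qquad B_1s=0\qquad\text{or}\qquad s(1)=0,
\]
and every such $z$ is an eigenvalue of infinite multiplicity.
\end{prop}

\begin{proof}
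Let $(x_j)$ be an orthonormal basis of $\ran P$, and put
\[
y_j:=\frac{1}{\sqrt2}\,(3Q-1)x_j .
\]
From $3PQx_j=x_j$ and $(3Q-1)^2=3Q+1$ we get
\[
Py_j=0,\qquad \langle y_j,y_k\rangle=\tfrac12\,\langle x_j,(3Q+1)x_k\rangle=\delta_{jk}.
\]
Hence the planes $\KK_j:=\lin\{x_j,y_j\}=\lin\{x_j,Qx_j\}$ are mutually orthogonal and invariant under $P$ and $Q$. In $\KK_j$, the operator $P$ projects onto the line of $x_j$, and $Q$ onto the line of $3Qx_j=x_j+\sqrt2\,y_j$.

The vectors of $Z_1$ and $Z_0$ are orthogonal to all $x_j$ and $Qx_j$. Conversely, the orthogonal complement of all the planes lies in $\ker P$ and is invariant under $Q$, so it is contained in $Z_1\oplus Z_0$. Thus
\[
\KK=\Big(\bigoplus_j\KK_j\Big)\oplus Z_1\oplus Z_0 .
\]
Choosing orthonormal bases in $Z_1$ and $Z_0$, we write $\KK$ as an orthogonal sum of planes and lines, each invariant under $P$ and $Q$. On the functions with values in one such summand $\KK'$, the operator $\Lambda(P,Q)$ coincides with $\Lambda(P|_{\KK'},Q|_{\KK'})$. We compute the eigenvalues $z$ of these blocks.

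On a line in $Z_0$ the conditions~\eqref{eq-bc} are $g(0)=g(1)=0$, and the eigenvalues are given by $s(1)=0$.

On a line in $Z_1$ they are $g(0)=B_1g=0$, and the eigenvalues are given by $B_1s=0$.

On a plane $\KK_j$, the solutions of $-g''+Ug=zg$ which satisfy the conditions at $0$ are $g(t)=p\,u(t)\,x_j+q\,s(t)\,y_j$ with $p,q\in\CC$. The conditions at $1$ say that $g(1)$ is parallel, and $B_1g$ orthogonal, to $x_j+\sqrt2\,y_j$:
\begin{equation}\label{eq-sys}
\sqrt2\,u(1)\,p-s(1)\,q=0,\qquad (B_1u)\,p+\sqrt2\,(B_1s)\,q=0 .
\end{equation}
By~\eqref{eq-wr}, the determinant of this system is
\[
2u(1)\,B_1s+s(1)\,B_1u=3u(1)\,B_1s-1,
\]
so the eigenvalues are given by $u(1)\,B_1s=\frac13$.

By lemma~\ref{lem-sa}, each block has an orthonormal basis of eigenfunctions, and its eigenvalues have no finite accumulation point. Together these bases form an orthonormal basis of $L^2([0,1],\KK)$ consisting of eigenfunctions of the self-adjoint operator $\Lambda(P,Q)$. The union of the three sets of eigenvalues is closed, so it is the whole spectrum. Each of the three blocks occurs infinitely often, so all multiplicities are infinite.
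\end{proof}

\section{Spectrum of the $T_3$ lattice}\label{sec-t3}

\subsection{The lattice and the Hamiltonian}

We recall the model of~\cite{p06}. The nodes are the points
\begin{gather*}
\alpha_{m,n}=m\Big(\frac32,-\frac{\sqrt3}{2}\Big)+n\Big(\frac32,\frac{\sqrt3}{2}\Big),\qquad m,n\in\ZZ,\\
\beta_{m,n}=\alpha_{m,n}+(1,0),\qquad \gamma_{m,n}=\alpha_{m,n}+\Big(\frac12,\frac{\sqrt3}{2}\Big).
\end{gather*}
We call the $\alpha_{m,n}$ \emph{hubs} and the other nodes \emph{rim nodes}. Six edges of length $1$ leave $\alpha_{m,n}$, at the angles $\pi j/3$, $j=1,\dots,6$. They end at
\begin{equation}\label{eq-nb}
\gamma_{m,n},\quad\beta_{m-1,n},\quad\gamma_{m,n-1},\quad\beta_{m,n-1},\quad\gamma_{m+1,n-1},\quad\beta_{m,n}.
\end{equation}
There are no other edges, and each rim node has degree three. We write $\EE$ for the set of edges and $\sim$ for adjacency. The edge $e=\alpha v$ from a hub $\alpha$ to a rim node $v$ is identified with $[0,1]$, with the hub at $0$, and its angle is denoted by $\theta_e$. The faces are rhombi of area $\sqrt3/2$. Two distinct hubs $\alpha,\alpha'$ with a common neighbor have exactly two common neighbors $v,w$, and $\alpha v\alpha'w$ is one of these rhombi.

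Let $\omega\in\RR$ be the magnetic parameter and $k_R\in\RR$ the Rashba constant. The vector potential is $\frac{2\omega}{\sqrt3}(-x_2,x_1)$. Its component along an edge $e$ is a constant $a_e$. If the corners $\alpha,v,\alpha',w$ of a rhombus are listed counterclockwise, Stokes' formula gives
\begin{equation}\label{eq-flux}
a_{\alpha v}-a_{\alpha'v}+a_{\alpha'w}-a_{\alpha w}=2\omega .
\end{equation}
Put
\[
\nabla_e:=\frac{\bd}{\bd t}-\bi(a_e+k_R\sigma_e),\qquad
\sigma_e:=\begin{pmatrix}0&\bi\,\be^{-\bi\theta_e}\\-\bi\,\be^{\bi\theta_e}&0\end{pmatrix}.
\]
The Hamiltonian $L$ acts in $\HH=\bigoplus_{e\in\EE}L^2([0,1],\CC^2)$ by
\[
(Lf)_e=-\nabla_e^2f_e+(U-k_R^2)f_e .
\]
Its domain consists of those $f\in\HH$, with all $f_e\in H^2$ and $Lf\in\HH$, which are continuous at the nodes and satisfy
\begin{equation}\label{eq-vert}
\sum_{v\sim\alpha}\nabla_{\alpha v}f_{\alpha v}(0)=\lambda f(\alpha),\qquad
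-\sum_{\alpha\sim v}\nabla_{\alpha v}f_{\alpha v}(1)=\mu f(v)
\end{equation}
at every hub $\alpha$ and every rim node $v$, respectively.

\subsection{Reduction to a segment}

Given unitary $d\times d$ matrices $\tau=(\tau_e)_{e\in\EE}$, define two operators in $\KK=\ell^2(\EE,\CC^d)$ by
\begin{equation}\label{eq-PQ}
(P\xi)_{\alpha v}=\frac16\sum_{w\sim\alpha}\xi_{\alpha w},\qquad
(Q\xi)_{\alpha v}=\frac13\,\tau_{\alpha v}^*\sum_{\alpha'\sim v}\tau_{\alpha'v}\,\xi_{\alpha'v}.
\end{equation}
The first averages over the edges at each hub. The second, up to conjugation by the unitary operator $\bigoplus_e\tau_e$, averages over the edges at each rim node. So both are orthogonal projections, and $\dim\ran P=\infty$. We write $\Lambda(\tau):=\Lambda(P,Q)$.

\begin{lemma}\label{lem-gauge}
The operator $L+k_R^2$ is unitarily equivalent to $\Lambda(\tau)$, where $d=2$ and
\begin{equation}\label{eq-tau}
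\tau_e=\be^{\bi(a_e+k_R\sigma_e)}=\be^{\bi a_e}\big(\cos k_R+\bi\,\sigma_e\sin k_R\big).
\end{equation}
\end{lemma}

\begin{proof}
The unitary substitution $f_e(t)=\be^{\bi t(a_e+k_R\sigma_e)}g_e(t)$ turns $\nabla_e$ into $\bd/\bd t$, and $L+k_R^2$ into $-\bd^2/\bd t^2+U$. We view $g=(g_e)$ as an element of $L^2([0,1],\KK)$. By the Sobolev inequality, $\|Ug_e\|\le\|U\|\,\|g_e\|_\infty\le\frac12\|g_e''\|+C\|g_e\|$ with $C$ independent of $e$. Hence the requirements $f_e\in H^2$ and $f,Lf\in\HH$ mean that $g\in H^2([0,1],\KK)$.

Continuity of $f$ means that $g_{\alpha v}(0)$ does not depend on $v$ and that $\tau_{\alpha v}g_{\alpha v}(1)$ does not depend on $\alpha$, i.e. $g(0)\in\ran P$ and $g(1)\in\ran Q$. The conditions~\eqref{eq-vert} then become $\sum_{v\sim\alpha}B_0g_{\alpha v}=0$ and $\sum_{\alpha\sim v}\tau_{\alpha v}B_1g_{\alpha v}=0$, i.e. $PB_0g=0$ and $QB_1g=0$.
\end{proof}

\subsection{Extreme localization}

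It remains to check the assumptions of proposition~\ref{prop-spec} for the projections~\eqref{eq-PQ}.

\begin{lemma}\label{lem-lat}
{\rm(a)} For any $\tau$, the spaces $Z_0$ and $Z_1$ are infinite-dimensional.

{\rm(b)} One has $PQP=\frac13P$ provided that, for every rhombus $\alpha v\alpha'w$,
\begin{equation}\label{eq-cancel}
\tau_{\alpha v}^*\tau_{\alpha'v}+\tau_{\alpha w}^*\tau_{\alpha'w}=0 .
\end{equation}
\end{lemma}

\begin{proof}
(a) The equation $P\xi=0$ imposes $d$ linear conditions at each hub, and $Q\xi=0$ imposes $d$ conditions at each rim node. By~\eqref{eq-nb}, each of the indices $m,n$ changes by at most $1$ along an edge.

The vectors supported on the edges leaving the hubs $\alpha_{m,n}$, $1\le m,n\le N$, form a space of dimension $6dN^2$, and these edges meet at most $3(N+2)^2$ nodes. The vectors of $\ran Q$ supported on the edges entering $\beta_{m,n}$ and $\gamma_{m,n}$, $1\le m,n\le N$, form a space of dimension $2dN^2$, and these edges meet at most $(N+2)^2$ hubs. Therefore
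\[
\dim Z_0\ge 6dN^2-3d(N+2)^2,\qquad \dim Z_1\ge 2dN^2-d(N+2)^2,
\]
and both bounds tend to infinity with $N$.

(b) Let $\xi\in\ran P$, so that $\xi_{\alpha v}=\xi_\alpha$ depends only on the hub. Then
\[
(PQ\xi)_\alpha=\frac1{18}\sum_{v\sim\alpha}\ \sum_{\alpha'\sim v}\tau_{\alpha v}^*\tau_{\alpha'v}\,\xi_{\alpha'} .
\]
The six terms with $\alpha'=\alpha$ contribute $\frac13\xi_\alpha$. Every other hub $\alpha'$ in the sum occurs exactly twice, and its two terms cancel by~\eqref{eq-cancel}.
\end{proof}

We arrive at Theorem~9 of~\cite{p06}.

\begin{thm}\label{thm-main}
Let $\omega\in\frac\pi2+\pi\ZZ$ and $k_R\in\pi\ZZ$. For any real-valued $U\in L^2[0,1]$ and any $\lambda,\mu\in\RR$, the operator $L$ is self-adjoint, and a real number $E$ belongs to $\spec L$ if and only if $z=E+k_R^2$ solves at least one of the equations
\begin{subequations}\label{eq-loc}
\begin{gather}
\Big(c(1;z)+\frac\lambda6\,s(1;z)\Big)\Big(s'(1;z)+\frac\mu3\,s(1;z)\Big)=\frac13,\label{eq-loc1}\\
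s'(1;z)+\frac\mu3\,s(1;z)=0,\\
s(1;z)=0.
\end{gather}
\end{subequations}
All these $E$ are eigenvalues of infinite multiplicity.
\end{thm}

\begin{proof}
As $k_R\in\pi\ZZ$, the matrices~\eqref{eq-tau} are the scalars $\tau_e=\pm\be^{\bi a_e}$, with the same sign on all edges. By~\eqref{eq-flux}, the two terms in~\eqref{eq-cancel} differ by the factor $\be^{2\bi\omega}=-1$. So, by lemma~\ref{lem-lat}, proposition~\ref{prop-spec} applies to $\Lambda(\tau)$, and its three equations are~\eqref{eq-loc}. By lemma~\ref{lem-gauge}, $L$ is unitarily equivalent to $\Lambda(\tau)-k_R^2$.
\end{proof}

The proof also exhibits the Aharonov--Bohm cages of~\cite{vmd}. Choose each $x_j$ supported on the six edges at a single hub. By~\eqref{eq-PQ}, $y_j$ is then supported on the twelve other edges which enter the neighbors of this hub. For a solution $z$ of~\eqref{eq-loc1}, the system~\eqref{eq-sys} gives the eigenfunctions
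\[
g_j(t)=s(1)\,u(t)\,x_j+\sqrt2\,u(1)\,s(t)\,y_j .
\]
They are mutually orthogonal, and each is supported on eighteen edges.

\subsection{Magneto-spin localization}

The eigenvalues found in~\cite[Subsection~3.5]{p06} for $\cos k_R=0$ have the same explanation.

\begin{corol}
Let $k_R\in\frac\pi2+\pi\ZZ$ and $\omega\in\pm\frac\pi6+\pi\ZZ$. If $E$ is real and $z=E+k_R^2$ solves one of the equations~\eqref{eq-loc}, then $E$ is an eigenvalue of $L$ of infinite multiplicity.
\end{corol}

\begin{proof}
Now~\eqref{eq-tau} reads
\[
\tau_e=\sin k_R\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}\tau_e^+&0\\0&\tau_e^-\end{pmatrix},\qquad
\tau_e^\pm:=\be^{\bi(a_e\pm\theta_e)} .
\]
The constant unitary factor on the left drops out of~\eqref{eq-PQ}. Hence $\Lambda(\tau)=\Lambda(\tau^+)\oplus\Lambda(\tau^-)$, with $d=1$ in both summands. The four edges in~\eqref{eq-flux}, in the order written there, have the angles $\theta$, $\theta+\frac{4\pi}3$, $\theta+\pi$, $\theta+\frac\pi3$ for some $\theta$, and the alternating sum of these is $-\frac{2\pi}3$. So for $\tau^\pm$ the two terms in~\eqref{eq-cancel} differ by the factor $\be^{\bi(2\omega\mp2\pi/3)}$, which equals $-1$ for $\omega\in\mp\frac\pi6+\pi\ZZ$. Thus lemma~\ref{lem-lat} and proposition~\ref{prop-spec} apply to one of the two summands.
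\end{proof}

The other summand carries the bands of continuous spectrum computed in~\cite{p06}; we do not revisit that computation.

\end{document}
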